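# A SHORT PROOF OF THE EQUALITY THEOREM FOR PRIMITIVE PERMUTATION MODULES

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Let $v$ be a vector in a primitive permutation module of degree $n$. Suppose that $v$ has $t$ nonzero coefficients, where $0<t<n$, and generates a submodule of dimension $d$. Goldstein, Guralnick and Isaacs showed that $(t+1)d\ge 2n$ and determined when equality holds. Their analysis of equality uses the Feit–Thompson theorem when $1<t<n-1$, and theorems of Frobenius and Thompson when $t=n-1$. We give a short proof of these results, over every field, using only linear algebra and group theory at the level of Sylow's theorems.

## 1. Introduction.

A nonzero function on a finite abelian group and its Fourier transform cannot both have small support. The precise statement is named after D. L. Donoho and P. B. Stark, who treated cyclic groups in **[3]**.

**THEOREM A (Donoho and Stark).** *Every nonzero complex function $f$ on a finite abelian group $A$ satisfies $|\mathrm{supp}(f)|\,|\mathrm{supp}(\hat f)|\ge |A|$.*

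D. Goldstein, R. M. Guralnick and I. M. Isaacs **[6]** recast this as a fact about permutation modules. Let a group $G$ act transitively, on the right, on a set $S$ of $n$ points. Nothing is lost by factoring out the kernel, so we take the action to be faithful. Let $F$ be any field. For $w\in F[S]$, write $w(s)$ for the coefficient of $s$, so that $(wg)(sg)=w(s)$, and say that $w$ **covers** $s$ if $w(s)\ne0$. The points covered by $w$ form its support.

Throughout, $v$ is a nonzero vector of $F[S]$ and $\langle v\rangle$ is the span of its translates. We put
$$t=|\mathrm{supp}(v)|,\qquad d=\dim\langle v\rangle .$$
When $S=G$ is abelian and $F=\mathbb C$, the number $d$ is the size of the support of the Fourier transform. Theorem A is therefore a special case of the first inequality of **[6]**.

**THEOREM B.** *For every transitive action, $td\ge n$.*

**Proof** (as in **[6]**)**.** Take a basis of $\langle v\rangle$ made up of translates of $v$. A point covered by no basis vector would be covered by no translate at all, contrary to transitivity. So $S$ is a union of $d$ sets of size $t$. ∎

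Our subject is the principal result of **[6]**: the stronger inequality for primitive actions, together with its case of equality. Recall that $S$ is **primitive** if its only $G$-invariant equivalence relations are equality and the universal relation. For $n>1$, this means that the point stabilizers are maximal subgroups.

**THEOREM C.** *If $S$ is primitive and $t<n$, then $(t+1)d\ge 2n$.*

**THEOREM D.** *Assume that $S$ is primitive, that $1<t<n-1$ and that $(t+1)d=2n$. Write $\Omega$ for the set of translates of $\mathrm{supp}(v)$. Then:*

(a) *Sending a point to the set of members of $\Omega$ that contain it is a bijection from $S$ onto the two-element subsets of $\Omega$.*

(b) *$G$ is doubly transitive on $\Omega$ and primitive on its two-element subsets.*

(c) *$t=d=|\Omega|-1$.*

(d) *For each $X\in\Omega$, the stabilizer of $X$ is transitive on $X$.*

(e) *The nonzero coefficients of $v$ are all equal.*

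(f) *The characteristic of $F$ is $2$.*

This is the most detailed form of the result, Theorem 3.6 of **[6]**. The proof there first bounds the double and triple intersections of members of $\Omega$, and then computes $d$ by studying "even" subcollections of $\Omega$. To reach (e) and (f), it shows that a minimal normal subgroup of $G$ is nonabelian simple, and obtains an involution in that subgroup from the odd order theorem **[4]**. Even in the recent shortened treatment of M. Y. Kızmaz **[8]**, that theorem requires extensive local analysis and character theory. Theorem B has since been sharpened, for instance by B. Chen, Y. Fan and G. Luo **[2]**, but we know of no other proof of Theorem D.

We keep the incidence count by which Theorem C is proved in **[6]**, and we deduce Theorem D from two short lemmas. The first shows that a single minimal linear relation among translates of $v$ already contains every translate, up to scalars. The whole incidence structure can be read off from that relation. In characteristic other than $2$, the coefficients of the translates then define a tournament on $\Omega$. The second lemma, a Sylow argument, shows that this tournament is incompatible with primitivity.

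The proofs of Theorems C and D occupy Sections 2 and 3. Equality is automatic when $t=1$. The remaining case, $t=n-1$, is treated in Section 4, again by elementary means. We do not discuss the separate prime-degree inequality of **[6]**, which is essentially Chebotarëv's theorem on roots of unity. For a short proof of that, see P. E. Frenkel **[5]**.

## 2. The primitive inequality.

The following observation takes the place of the lemma of Rudio used in **[6]**.

**(2.1) LEMMA.** *Let $M$ be a nonzero submodule of $F[S]$. Then each $M_s=\{w\in M\mid w(s)=0\}$ is a hyperplane of $M$. If $S$ is primitive and $\dim M\ge2$, these $n$ hyperplanes are distinct.*

**Proof.** The subspaces $M_s$ have codimension at most $1$, they are permuted transitively by $G$, and their intersection is $0$. So they are hyperplanes, and if $\dim M\ge2$ they are not all equal. Now apply primitivity to the invariant equivalence relation $M_s=M_{s'}$. ∎

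Let $\mathcal T$ be the set of nonzero scalar multiples of translates of $v$. If $\mathcal B\subseteq\mathcal T$ is a basis of $\langle v\rangle$, call a point **private** to $b\in\mathcal B$ when $b$ is the only member of $\mathcal B$ that covers it.

**Proof of Theorem C.** Put $M=\langle v\rangle$. As $t<n$, one of the hyperplanes $M_s$ contains $v$, so $d\ge 2$. Let $\mathcal B\subseteq\mathcal T$ be a basis of $M$. If $s$ is private to $b$, then $M_s$ is the span of $\mathcal B-\{b\}$. By Lemma 2.1, each $b$ therefore has at most one private point, and the total number $k$ of private points is at most $d$. Every other point is covered by at least two members of $\mathcal B$. Counting incidences gives
$$td\ \ge\ k+2(n-k)\ \ge\ 2n-d. \qquad ∎$$

As in Lemma 2.2 of **[6]**, we record what equality means for this count.

**(2.2) COROLLARY.** *Assume equality in Theorem C.*

(a) *In any basis of $\langle v\rangle$ contained in $\mathcal T$, each member has exactly one private point.*

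(b) *No point is covered by three linearly independent members of $\mathcal T$.*

**Proof.** For every such basis, equality forces $k=d$ and forces each nonprivate point to be covered exactly twice. Any independent subset of $\mathcal T$ extends to such a basis. ∎

## 3. The case of equality.

We begin by finding all the members of $\mathcal T$. A minimal dependent set is also used in Lemma 3.3 of **[6]**, after the intersections of the supports have been analyzed. By starting with it, we avoid that analysis.

**(3.1) LEMMA.** *Under the hypotheses of Theorem D, there are vectors $u_1,\dots,u_r\in\mathcal T$, where $r=d+1\ge4$, with the following properties.*

(a) *$u_1+\dots+u_r=0$, and any $r-1$ of the $u_i$ are linearly independent.*

(b) *Each point is covered by exactly two of the $u_i$, and any two of the $u_i$ cover exactly one common point.*

(c) *Each member of $\mathcal T$ is a multiple of some $u_i$.*

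**Proof.** Since $2<t+1<n$ and $(t+1)d=2n$, we have $2<d<n$. Choose one vector from each proportionality class in $\mathcal T$. As $G$ permutes the classes, all points are covered by the same number of chosen vectors. If these vectors were independent, they would form a basis with exactly $d$ private points, by Corollary 2.2(a). But if one point is private then all $n$ are, and $d<n$.

The chosen vectors thus include a minimal dependent set $u_1,\dots,u_r$, which we rescale to have sum $0$. No two of the $u_i$ are proportional, so Corollary 2.2(b) gives:

$(*)$ *If $i\neq j$ and a point is covered by $u_i$, by $u_j$ and by $w\in\mathcal T$, then $w\in Fu_i+Fu_j$.*

Let $U$ be the union of the supports of the $u_i$. Because $\sum u_i=0$, each point of $U$ is covered by at least two of them. By $(*)$, a member of $\Omega$ that meets $U$ is contained in $U$. Now join two points of $S$ when they lie in a common member of $\Omega$. This graph is $G$-invariant, and it has an edge since $t>1$, so by primitivity it is connected. No edge leaves $U$, and hence $U=S$. By $(*)$ again, the $u_i$ span $\langle v\rangle$. Thus $r=d+1\ge4$, and (a) holds.

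In particular, any three of the $u_i$ are independent, so by Corollary 2.2(b) each point is covered by exactly two. The points covered by both $u_i$ and $u_j$ are then the private points of $u_i$ in the basis obtained by omitting $u_j$. There is exactly one of these, which proves (b).

Finally, let $w\in\mathcal T$. By $(*)$ we may write $w=au_i+bu_j$ with $i\ne j$ and $a\ne0$. Take a third index $k$. Then $w$ covers the common point of $u_i$ and $u_k$, so $w\in Fu_i+Fu_k$. Since $u_i,u_j,u_k$ are independent, $b=0$. ∎

A **tournament** on a set is a choice of one direction, $\alpha\to\beta$ or $\beta\to\alpha$, for each pair of distinct points. The model for the next lemma is the affine group of a field of order $q\equiv3\pmod 4$, with $\alpha\to\beta$ when $\beta-\alpha$ is a nonzero square. There the stabilizer of a pair fixes its midpoint. The lemma could be deduced from the classification of arc-transitive tournaments by W. M. Kantor **[7]** and J. L. Berggren **[1]**, but that would bring back the odd order theorem. We find the midpoint directly.

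**(3.2) LEMMA.** *Let $G$ be a doubly transitive permutation group on a finite set $\Omega$, where $|\Omega|\ge3$. Suppose that $\Omega$ carries a tournament such that each element of $G$ either preserves all arrows or reverses all arrows. Then the stabilizer $H$ of a two-element subset $\{\alpha,\beta\}$ fixes a point of $\Omega$.*

**Proof.** Call $\Delta\subseteq\Omega$ *reversible* if every two of its points are interchanged by some element of $G$ that stabilizes $\Delta$. Such an element reverses all arrows. Hence, if $o(x)$ counts the arrows from $x$ into $\Delta$, then $o(x)+o(y)=|\Delta|-1$ for all distinct $x,y\in\Delta$. When $|\Delta|\ge3$, it follows that $o(x)=(|\Delta|-1)/2$ for every $x\in\Delta$, and so $|\Delta|$ is odd. In particular, $|\Omega|$ is odd, and the sets
$$\Omega^+=\{x\mid\alpha\to x\},\qquad \Omega^-=\{x\mid x\to\alpha\}$$
have the same size.

An involution interchanges two points, so it reverses all arrows and cannot fix two points. Thus the subgroup $D=G_{\alpha\beta}$ fixing both $\alpha$ and $\beta$ has odd order. Since $|H:D|=2$, we have $H=D\langle\sigma\rangle$ for an involution $\sigma$. As $|\Omega|$ is odd, $\sigma$ has exactly one fixed point $\gamma$. We show that $D$ fixes $\gamma$ as well.

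Let $p$ be a prime. The number of Sylow $p$-subgroups of $D$ is odd, so $\sigma$ normalizes one of them, say $P$. Let $\Delta$ be the set of fixed points of $P$. It contains $\alpha$ and $\beta$. It also contains a third point, since otherwise the equal numbers $|\Omega^+|$ and $|\Omega^-|$ would be congruent modulo $p$ to $0$ and $1$, in some order.

Next, $\Delta$ is reversible, by a classical argument of Witt (see Section 9 of **[9]**). Indeed, let $g\in G$ interchange two points $x,y\in\Delta$. As $|G_{xy}|=|D|$, both $P$ and $P^g$ are Sylow $p$-subgroups of $G_{xy}$. So $gh$ normalizes $P$ for some $h\in G_{xy}$. This element stabilizes $\Delta$ and interchanges $x$ and $y$.

Therefore $|\Delta|$ is odd. Since $\sigma$ stabilizes $\Delta$, it fixes a point of $\Delta$, and that point must be $\gamma$. Thus $D_\gamma$ contains a Sylow $p$-subgroup of $D$ for every $p$, and so $D_\gamma=D$. ∎

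**Proof of Theorem D.** By Lemma 3.1(b), we may identify $S$ with the set of two-element subsets of $\{1,\dots,r\}$, in such a way that the support $X_i$ of $u_i$ consists of the pairs containing $i$. By Lemma 3.1(c), $\Omega=\{X_1,\dots,X_r\}$. This gives (a), and also (c), since $t=r-1=d$. We identify $X_i$ with $i$. The action of $G$ on $S$ is then the action on pairs induced by its action on $\Omega$. In particular, $G$ is faithful on $\Omega$.

The stabilizer of a pair is a maximal subgroup of index $r(r-1)/2>r$, while the stabilizer of a member of $\Omega$ has index $r$. Consequently:

$(**)$ *The stabilizer of a pair fixes no member of $\Omega$.*

In particular, it interchanges the two members of that pair. As $G$ is transitive on pairs, it is doubly transitive on $\Omega$. This gives (b), and also (d), because $X_i=\{\{i,j\}\mid j\ne i\}$.

Each $g\in G$ sends $u_i$ to a multiple of $u_{ig}$. Up to scalars, $\sum u_i=0$ is the only relation among the $u_i$, so the multiplier is independent of $i$. As in **[6]**, we obtain a homomorphism $\mu:G\to F^\times$ with $u_ig=\mu(g)u_{ig}$. Let $e(i,j)\ne0$ be the coefficient of the point $\{i,j\}$ in $u_i$. Comparing coefficients in $\sum u_i=0$ and in $u_ig=\mu(g)u_{ig}$ yields
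$$e(j,i)=-e(i,j),\qquad e(i,j)=\mu(g)\,e(ig,jg).$$
Hence $\mu(g)=\pm1$ whenever $g$ stabilizes a pair. The stabilizers of $\{1,2\}$ and $\{1,3\}$ are maximal, and they are distinct by $(**)$, so they generate $G$. Thus $\mu(G)\subseteq\{\pm1\}$. By double transitivity, every $e(i,j)$ equals $\pm c$, where $c=e(1,2)$.

Suppose that the characteristic is not $2$, and write $i\to j$ when $e(i,j)=c$. This is a tournament, and $g$ preserves or reverses it according as $\mu(g)=1$ or $\mu(g)=-1$. Lemma 3.2 now contradicts $(**)$. So the characteristic is $2$ and every $e(i,j)$ equals $c$. Since $v$ is a multiple of some $u_i$, we have proved (e) and (f). ∎

The converse, also due to **[6]**, takes only a few lines. Let $G$ be doubly transitive on $r\ge4$ letters and primitive on the set $S$ of pairs, and let $F$ have characteristic $2$. Take $v$ to be the sum of the pairs containing a given letter. Then $t=r-1$, so $1<t<n-1$. The $r$ translates of $v$ sum to $0$, so $d\le r-1$. Hence $(t+1)d\le r(r-1)=2n$, and Theorem C gives equality.

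## 4. The endpoint $t=n-1$.

When $t=n-1$, equality in Theorem C means that $d=2$. The groups that can occur are described in Theorem 5.2 of **[6]**, whose proof uses both the existence and the nilpotence of Frobenius kernels. A pigeonhole argument replaces these two theorems.

**(4.1) THEOREM.** *Let $G$ be faithful and primitive on $S$, with point stabilizer $H$, and assume that $F[S]$ has a two-dimensional submodule $M$. Then $H$ is cyclic, and $G=EH$ for a normal elementary abelian $q$-subgroup $E$ on which $H$ acts faithfully and irreducibly. Unless the prime $q$ is the characteristic of $F$, we have $|E|=q$ and $|H|\le2$.*

**Proof.** A nontrivial abelian normal subgroup $E$ of a primitive group is transitive, and hence regular. So $G=EH$ and $H$ acts faithfully on $E$. By maximality of $H$, no proper nontrivial subgroup of $E$ is $H$-invariant, and in particular $E$ is elementary abelian. It is therefore enough to find such an $E$ and show that either $|H|\le2$ and $E$ is cyclic, or $H$ is cyclic and $E$ embeds in the additive group of $F$.

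By Lemma 2.1, the $M_s$ are distinct lines, so $G$ is faithful on $M$. If $g$ fixes $s$, then $M(g-1)\subseteq M_s$. Two things follow: only the identity fixes two points, and for $1\ne g\in G_s$ the vectors of $M$ fixed by $g$ form a line $L(g)$. If $H\ne1$, the stabilizers of any two points are thus distinct, and they generate $G$.

If $H=1$, then $G$ has prime order and we take $E=G$. If $|H|=2$, then $G$ is generated by two distinct involutions, and their product generates a suitable $E$. Assume from now on that $|H|\ge3$.

We claim that if subgroups $A_s\le G_s$ of a common order $m\ge3$ are given for all $s\in S$, then $L(g)=L(h)$ for some nonidentity elements $g\in A_y$ and $h\in A_z$ with $y\ne z$. To see this, fix $x\in S$. The groups $A_s$ with $s\ne x$ contain $(n-1)(m-1)>n-1$ nonidentity elements, all of which move $x$. Hence $xg=xh$ for two different such elements $g\in A_y$ and $h\in A_z$. We have $y\ne z$, since $gh^{-1}$ cannot fix two points. Choose $0\ne w\in L(gh^{-1})$. Then
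$$wg-w=wh-w\in M_y\cap M_z=0,$$
and the claim follows.

Let $E$ be the normal subgroup of elements with determinant $1$ on $M$. A nonidentity element $g\in E_s$ acts trivially on $M/M_s$, and hence also on $M_s$, so $L(g)=M_s$. These lines are distinct, so the claim shows that $|E_s|\le2$. If $E_s=\{1,g\}$ with $g\neq1$, then $G_s$ centralizes $g$, and $g-1$ induces a $G_s$-isomorphism $M/M_s\to M_s$. Then $G_s$ acts trivially on both spaces, so $G_s=E_s$, contrary to $|H|\ge3$. Thus $E_s=1$. The determinant therefore embeds $H$ in $F^\times$, and $H$ is cyclic.

All nonidentity elements of $G_s$ now have the same fixed line, namely that of a generator. Applying the claim with $A_s=G_s$, we obtain a nonzero vector of $M$ fixed by $\langle G_y,G_z\rangle=G$. In a basis containing this vector, $E$ consists of unitriangular matrices, so it embeds in the additive group of $F$. Finally, $E\ne1$, since otherwise $G$ would be abelian and $H$ would be trivial. ∎
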